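\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\vp}{\varphi}
\newcommand{\ga}{\gamma}
\newcommand{\be}{\beta}
\newcommand{\om}{\omega}
\newcommand{\cV}{\mathcal V}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{Large-time behavior of solutions of parabolic equations on the real line with convergent initial data: arbitrary Lipschitz nonlinearities}
\author{Claude}
\date{Autonomous unpublished manuscript}

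\begin{document}
\maketitle

\begin{abstract}
We study bounded solutions of $u_t=u_{xx}+f(u)$ on the real line whose initial data have limits at $\pm\infty$, assuming only that $f$ is locally Lipschitz. We prove that all locally uniform limit profiles of such a solution are steady states unless three conditions hold together: both limits equal an isolated zero $\theta$ of $f$ which repels on both sides, $u-\theta$ changes sign infinitely often at all times, and $u$ eventually lies between the zeros adjacent to $\theta$. This removes the nondegeneracy hypothesis from the quasiconvergence theorems of Pauthier and Pol\'a\v{c}ik, and answers their question about solutions with finitely many zeros. Conversely, we construct a non-quasiconvergent solution at every repelling zero lying between two other zeros. For dissipative $f$, this determines exactly which limits force quasiconvergence. We also treat compactly supported data with arbitrary sign changes. The main tool is a local discrete Lyapunov functional, which counts intersections with a periodic steady state only on corresponding nodal intervals.
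\end{abstract}

{\footnotesize\tableofcontents}

\section{Introduction and main results}

\subsection{Background}

This paper deals with the initial-value problem
\begin{align}
u_t&=u_{xx}+f(u), && x\in\R,\ t>0,\label{eq}\\
u(x,0)&=u_0(x), && x\in\R,\label{ic}
\end{align}
in which $f:\R\to\R$ is locally Lipschitz and $u_0$ belongs to the space $C_b(\R)$ of bounded continuous functions. We write $u(x,t,u_0)$, or $u(x,t)$, for the classical solution. A bounded solution exists for all $t>0$, and its limit profiles form the nonempty set
\[
\om(u):=\{\vp:\ u(\cdot,t_n)\to\vp\text{ locally uniformly for some }t_n\to\infty\}.
\]
The solution is \emph{quasiconvergent} if every element of $\om(u)$ is a steady state of \eqref{eq}.

The set $\om(u)$ always contains a steady state \cite{GS}, but it may contain other functions as well \cite{P1,P2}. When $f(0)=0$, bounded nonnegative solutions converge if $u_0$ has compact support \cite{DM}, and are quasiconvergent if $u_0(\pm\infty)=0$ \cite{MP}. Further results are surveyed in \cite{P3}.

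In three papers, Pauthier and Pol\'a\v{c}ik examined general data in the space
\[
\cV:=\{g\in C_b(\R):\ g(-\infty)\text{ and }g(\infty)\text{ exist}\}.
\]
In \cite{PP1}, they proved for every locally Lipschitz $f$ that a bounded solution is quasiconvergent if $u_0(-\infty)\ne u_0(\infty)$. They treated the case of a common limit $\theta$ under the following hypothesis.
\begin{description}
\item[(ND)] Near each of its zeros, $f$ is of class $C^1$ and $f'\neq0$.
\end{description}
The main theorem of \cite{PP2} gives quasiconvergence if $f(\theta)\ne0$, or if $f(\theta)=0>f'(\theta)$. If $f(\theta)=0<f'(\theta)$, the examples of \cite{P1,P2} show that a further assumption is needed. It is proved in \cite{PP3}, improving on \cite{PP2}, that the following one suffices.
\begin{description}
\item[(NC)] For some $t>0$, the set of critical points of $u(\cdot,t)$ is finite.
\end{description}
Risler \cite{Ri} obtained a related theorem for gradient systems by variational methods, assuming stable limits and generic conditions on the potential.

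The authors of \cite{PP2} expected that (ND) could be dropped altogether. In \cite[Remark 1.3(ii)]{PP3}, they asked whether (NC) can be weakened to the requirement that $u(\cdot,t)-\theta$ have finitely many zeros. We prove both statements at once. We also show that, for dissipative $f$, quasiconvergence does fail at every limit which remains exceptional.

\subsection{Standing hypothesis and terminology}

Our only standing hypothesis is that $f$ is locally Lipschitz. Its zeros may be degenerate, may accumulate, and may fill intervals.

We call a zero $\theta$ of $f$ \emph{repelling} if
\[
(s-\theta)f(s)>0\quad\text{for all $s\ne\theta$ close to $\theta$.}
\]
For such a zero, $(\ga_-,\ga_+)$ denotes the largest open interval which contains $\theta$ and no other zero of $f$. Its endpoints may be infinite.

Let $\be$ be any zero of $f$. We say that a bounded solution $u$ is \emph{nonoscillatory about $\be$} if either $u\equiv\be$, or there are continuous functions $a,b$, defined for large $t$, such that
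\begin{equation}\label{nonosc}
a(t)\to-\infty,\quad b(t)\to\infty,\qquad u(a(t),t)\ne\be,\quad u(b(t),t)\ne\be .
\end{equation}
This is the case if $u(\cdot,t)-\be$ has finitely many sign changes for some $t\ge0$; see Lemma \ref{le:suff}.

\subsection{Quasiconvergence theorems}

Our main result is the following.

\begin{theorem}\label{thm:main}
Let $u_0\in\cV$, and assume that the solution $u$ of \eqref{eq}, \eqref{ic} is bounded. Then $u$ is quasiconvergent unless all of the following statements hold:
\begin{itemize}
\item[(i)] $u_0(-\infty)=u_0(\infty)=\theta$, where $\theta$ is a repelling zero of $f$;
\item[(ii)] $u(\cdot,t)-\theta$ has infinitely many sign changes for every $t\ge0$;
\item[(iii)] $\ga_-<u(\cdot,t)<\ga_+$ on $\R$ for all large $t$.
\end{itemize}
\end{theorem}

This contains the quasiconvergence theorems of \cite{MP,PP1,PP2,PP3}. The necessity of (ii) and (iii) is new even under (ND). Statement (iii) should be compared with \cite[Theorem 1.3]{PP2}, which confines the nonstationary limit profiles to $(\ga_-,\ga_+)$, but not the solution itself.

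The next theorem is a converse. For $C^1$ nonlinearities with nondegenerate zeros, such examples are due to Pol\'a\v{c}ik \cite{P1,P2}.

\begin{theorem}\label{thm:converse}
Let $\theta$ be a repelling zero of $f$ for which $\ga_-$ and $\ga_+$ are finite. Then there is $u_0\in\cV$, with $u_0(\pm\infty)=\theta$ and $\ga_-<u_0<\ga_+$, whose solution is not quasiconvergent.
\end{theorem}

If $sf(s)\le0$ for large $|s|$, then all solutions are bounded and $\ga_\pm$ are finite for every repelling zero. The two theorems then give a complete classification of the limits.

\begin{corollary}\label{co:iff}
Assume that $sf(s)\le 0$ for all large $|s|$, and let $\theta^\pm\in\R$. A non-quasiconvergent solution with $u_0(\pm\infty)=\theta^\pm$ exists if and only if $\theta^-=\theta^+$ and this number is a repelling zero of $f$.
\end{corollary}

Most of Theorem \ref{thm:main} follows from a criterion in which no limits at infinity are assumed.

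\begin{theorem}\label{thm:general}
Let $u$ be a bounded solution of \eqref{eq}, \eqref{ic} with the following property.
\begin{description}
\item[(Z)] Whenever $p<q$ and $f(p)<0<f(q)$, the interval $(p,q)$ contains a zero of $f$ about which $u$ is nonoscillatory.
\end{description}
Then $u$ is quasiconvergent. Moreover, $\om(u)$ contains no nonconstant periodic function.
\end{theorem}

For a bistable $f$, for example, it is enough that $u_0$ cross the middle zero finitely many times. Since (NC) implies (Z) by Rolle's theorem, we also obtain \cite[Corollary 1.2]{PP3} without (ND).

\begin{corollary}
Every bounded solution of \eqref{eq} satisfying {\rm (NC)} is quasiconvergent.
\end{corollary}

For data which approach their limit rapidly, a little regularity of $f$ at that one point makes any condition on sign changes unnecessary.

\begin{theorem}\label{thm:gauss}
Assume that $f(s)=\nu(s-\theta)+O(|s-\theta|^{1+\alpha})$ as $s\to\theta$, for some $\nu\in\R$ and $\alpha>0$. Let
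\[
|u_0(x)-\theta|\le Ce^{-\kappa x^2}\qquad(x\in\R)
\]
for some $C,\kappa>0$; for instance, let $u_0-\theta$ have compact support. If the solution of \eqref{eq}, \eqref{ic} is bounded, then it is quasiconvergent.
\end{theorem}

\begin{remark}
(i) The assumption on $\ga_\pm$ in Theorem \ref{thm:converse} cannot simply be deleted. If $f(s)=s$, the space-time Fourier transform of a bounded solution on $\R^2$ is supported in $\{(\pm1,0)\}$. Such a solution is therefore a combination of $\cos x$ and $\sin x$, and all bounded solutions of \eqref{eq} are quasiconvergent.

(ii) A second question in \cite[Remark 1.3(ii)]{PP3} is whether it suffices to exclude oscillations near just one of $\pm\infty$. We do not settle it. Nor do we know whether Theorem \ref{thm:gauss} holds at a repelling zero without the assumption on $f$.
\end{remark}

\subsection{Matched intersections}

As in \cite{MP,PP1}, quasiconvergence follows once we know that tangencies between $u(\cdot,t)$ and any nonconstant periodic steady state $\psi$ eventually cease in each bounded interval. This is standard when $u(\cdot,t)-\psi$ has finitely many zeros. The difficulty is that there are infinitely many if $\psi$ oscillates about the limit of $u$. In \cite{PP2,PP3}, this is overcome by classifying certain entire solutions and constructing a Morse decomposition. That method uses (ND) to keep the phase portrait of the stationary equation finite.

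We use a direct count instead. Take a zero $\be$ of $f$ in the range of $\psi$ about which $u$ is nonoscillatory. Number the nodal intervals of $u-\be$ and those of $\psi-\be$, and count an intersection of $u$ and $\psi$ only if it lies in two nodal intervals with the same number. This count involves only a bounded part of the line. After a bounded correction, it is nonincreasing in time and drops at every counted tangency. Finitely many numberings account for all tangencies in a given bounded interval.

Section \ref{sec:prelim} contains preliminary material. In Section \ref{sec:matched}, we carry out the count and prove Theorem \ref{thm:general}. Theorems \ref{thm:main} and \ref{thm:gauss} are proved in Section \ref{sec:conv}, and Theorem \ref{thm:converse} in Section \ref{sec:examples}.

\section{Preliminaries}\label{sec:prelim}

\subsection{The zero number}

The difference of two bounded solutions of \eqref{eq} is a bounded solution of a linear equation
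\begin{equation}\label{lin}
v_t=v_{xx}+c(x,t)v,\qquad x\in\R,\ t\in(s,T),
\end{equation}
with a bounded measurable coefficient $c$. This applies in particular to
\[
V_\la u(x,t):=u(2\la-x,t)-u(x,t),
\]
which is odd about $x=\la$ and satisfies $\partial_xV_\la u(\la,t)=-2u_x(\la,t)$. We write $z_I(g)$ for the number of zeros of $g$ in an open interval $I$. The following facts are classical; see \cite{An,Ch,Ma}, and \cite[Section 2.1]{PP2} for moving endpoints.

\begin{lemma}\label{le:zero}
Let $v\not\equiv0$ be a bounded solution of \eqref{lin}. Let $I(t)=(a(t),b(t))$, where each endpoint is either identically infinite or a continuous function along whose graph $v\ne0$.
\begin{itemize}
\item[(i)] For every $t\in(s,T)$, the zeros of $v(\cdot,t)$ in $\R$ are isolated.
\item[(ii)] The function $Z(t):=z_{I(t)}(v(\cdot,t))$ is nonincreasing.
\item[(iii)] If $Z(\bar t)<\infty$ and $v(\cdot,\bar t)$ has a multiple zero in $I(\bar t)$, then $Z(t)>Z(\bar t)$ for $t<\bar t$.
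\item[(iv)] If $I$ is independent of $t$, and $v$ is continuous up to $t=s$ and nonzero at the finite endpoints of $I$ also for $t=s$, then the number of sign changes of $v(\cdot,t)$ in $I$ is nonincreasing on $[s,T)$.
\end{itemize}
\end{lemma}

\begin{remark}\label{rm:simple}
Suppose that $T=\infty$ and that $Z$ is finite at some time. Then, for large $t$, $Z$ is constant and all zeros in $I(t)$ are simple. By the implicit function theorem, these zeros, listed in increasing order, are $C^1$ functions of $t$.
\end{remark}

Multiple zeros persist under approximation \cite[Lemma 2.6]{DM}.

\begin{lemma}\label{le:robust}
Let $v\not\equiv0$ be a bounded solution of \eqref{lin}, and let $v_n\to v$ in $C^1_{loc}(\R\times(s,T))$. If $x_0$ is a multiple zero of $v(\cdot,t_0)$, then there are $(x_n,t_n)\to(x_0,t_0)$ such that $x_n$ is a multiple zero of $v_n(\cdot,t_n)$ for all large $n$.
\end{lemma}

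\begin{lemma}\label{le:suff}
Let $u$ be a bounded solution of \eqref{eq}, \eqref{ic}, and let $f(\be)=0$. Then $u$ is nonoscillatory about $\be$ in each of the following cases:
\begin{itemize}
\item[(a)] $u(\cdot,t)-\be$ has finitely many sign changes for some $t\ge0$;
\item[(b)] $u_0\in\cV$, and both limits of $u_0$ differ from $\be$.
\end{itemize}
\end{lemma}

\begin{proof}
We may assume that $v:=u-\be\not\equiv0$. In both cases, there are $t_1\ge0$ and $x_-\le x_+$ such that $v(x_\pm,t_1)\ne0$ and $v(\cdot,t_1)$ changes sign neither in $(-\infty,x_-]$ nor in $[x_+,\infty)$. By the strong maximum principle, $v(\cdot,t)$ has no zeros in these half-lines for $t>t_1$ close to $t_1$. It then has finitely many zeros in $\R$. By Remark \ref{rm:simple}, its zeros for large $t$ are given by finitely many continuous functions $\eta_j(t)$. Now \eqref{nonosc} holds with $b(t)=-a(t)=t+\sum_j|\eta_j(t)|$.
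\end{proof}

\subsection{Periodic steady states}\label{sub:phase}

When studying one bounded solution $u$, we may fix $M>\sup|u|$ and modify $f$ outside $[-M,M]$ so that
\begin{description}
\item[(MF)] $f$ is globally Lipschitz, and $f(s)=s$ for large $|s|$.
\end{description}
This does not affect statements (i)--(iii) of Theorem \ref{thm:main}. It also preserves (Z). Indeed, let $p<q$ and $f(p)<0<f(q)$ for the modified function. If $(p,q)$ contains a zero $\be$ with $|\be|\ge M$, then $u$ is trivially nonoscillatory about $\be$. Otherwise, the original condition (Z) applies to $\max\{p,-M\}$ and $\min\{q,M\}$. We assume (MF) until the end of Section \ref{sec:conv}.

Along a solution of $\psi''+f(\psi)=0$, the quantity $H(\psi,\psi')$ is constant, where
\[
H(s,r):=\frac{r^2}2+F(s),\qquad F(s):=\int_0^sf .
\]
By (MF), the level sets of $H$ are compact. The set $\mathcal C:=F(f^{-1}\{0\})$ of critical values of $F$ has measure zero, by Sard's theorem. A level set $\{H=h\}$ with $h\notin\mathcal C$ contains no equilibrium, so it consists of closed orbits.

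A steady state is even about each of its critical points. In particular, it is periodic if it has two of them. If $\psi$ is a nonconstant periodic steady state with range $[p,q]$, then
\begin{equation}\label{per}
f(p)<0<f(q),\qquad \psi'\ne0\ \text{ wherever }p<\psi<q .
\end{equation}

\subsection{Limit sets and entire solutions}

Let $u$ be a bounded solution and $\vp\in\om(u)$. By parabolic estimates, there are $t_n\to\infty$ and a bounded solution $U$ of \eqref{eq} on $\R^2$ such that
\begin{equation}\label{entire}
u(\cdot,\cdot+t_n)\to U\ \text{ in }C^1_{loc}(\R^2),\qquad U(\cdot,0)=\vp .
\end{equation}

We say that $u$ is \emph{eventually transversal} to a steady state $\psi$ if, for each $R>0$, the function $u(\cdot,t)-\psi$ has no multiple zeros in $[-R,R]$ when $t$ is large enough. The next lemma is a form of the spatial trajectory argument of \cite{MP,PP1}.

\begin{lemma}\label{le:reduction}
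If a bounded solution $u$ is eventually transversal to every nonconstant periodic steady state, then it is quasiconvergent.
\end{lemma}

\begin{proof}
Let $U$ be as in \eqref{entire}, and put $h:=H(U,U_x)$. Suppose that $h$ is not constant on $\R^2$. Then $h(x_0,t_0)\notin\mathcal C$ at some point. Hence there is a nonconstant periodic steady state $\psi$ such that $x_0$ is a multiple zero of $U(\cdot,t_0)-\psi$. Since $h$ is not constant, $U\not\equiv\psi$. By Lemma \ref{le:robust}, $u(\cdot,t)-\psi$ has multiple zeros near $x_0$ at arbitrarily large times, contrary to the assumption.

Thus $h$ is constant, and $0=h_x=U_xU_t$. If $U_t\ne0$ at some point, then $U_x=0$ in a neighborhood of it. In that neighborhood, $U_t=f(U)$ and $0=h_t=f(U)U_t=U_t^2$, which is absurd. So $U_t\equiv0$.
\end{proof}

\subsection{Two results from the literature}

Let $\xi(t,s)$ denote the solution of $\dot\xi=f(\xi)$ with $\xi(0,s)=s$. If $u_0\in\cV$ and $u$ is bounded, then $u(\cdot,t)\in\cV$ and
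\begin{equation}\label{limits}
u(\pm\infty,t)=\xi(t,u_0(\pm\infty))\qquad(t\ge0);
\end{equation}
see, for example, \cite[Lemma 3.1]{PP1}.

The following special case of a theorem of Escauriaza, Seregin and \v{S}ver\'ak \cite{ESS} is used only for Theorem \ref{thm:gauss}. It imposes no boundary condition at $y=K$.

\begin{theorem}\label{thm:ESS}
Let $Q=(K,\infty)\times(s_1,0)$. Let $v$ be bounded and continuous on $\overline Q$, with $v_s,v_y,v_{yy}$ square integrable on bounded subsets of $Q$. If $|v_s-v_{yy}|\le C|v|$ in $Q$ and $v(\cdot,0)\equiv0$, then $v\equiv0$ in $Q$.
\end{theorem}

\section{Matched intersections with periodic steady states}\label{sec:matched}

This section is devoted to the following statement, on which all our quasiconvergence theorems rest.

\begin{proposition}\label{prop:key}
Let $\psi$ be a nonconstant periodic steady state, and let $\be\in(\min\psi,\max\psi)$ be a zero of $f$. Every bounded solution $u$ which is nonoscillatory about $\be$ is eventually transversal to $\psi$.
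\end{proposition}

\subsection{A local discrete Lyapunov functional}

Translating the dependent variable, we take $\be=0$. By \eqref{per}, all zeros of $\psi$ are simple. This settles the case $u\equiv0$, so we assume \eqref{nonosc}.

By Remark \ref{rm:simple}, there is $k\ge0$ such that, for large $t$, the zeros of $u(\cdot,t)$ in $(a(t),b(t))$ are simple and are given by continuous functions $\eta_1(t)<\dots<\eta_k(t)$. Put $\eta_0:=a$, $\eta_{k+1}:=b$, and
\[
I_j(t):=[\eta_j(t),\eta_{j+1}(t)]\qquad(j=0,\dots,k).
\]
The sign of $u(\cdot,t)$ in the interior of $I_j(t)$ is $(-1)^j\sigma$, where $\sigma\in\{-1,1\}$ does not depend on $t$. Set $w:=u-\psi$. Since $\psi$ has more than $k$ zeros in $(a(t),b(t))$ for large $t$, we have $w\not\equiv0$.

By a \emph{block} we mean a sequence $y_0<\dots<y_{k+1}$ of consecutive zeros of $\psi$ such that $\psi$ has the sign $(-1)^j\sigma$ in the interior of
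\[
J_j:=[y_j,y_{j+1}]\qquad(j=0,\dots,k).
\]
Fix a block. Choose $t_1$ so large that, for $t>t_1$, the above description of $u$ is valid and $[y_0,y_{k+1}]\subset(a(t),b(t))$. Define
\[
K_j(t):=I_j(t)\cap J_j .
\]
We call a zero of $w(\cdot,t)$ \emph{matched} if it lies in $K_0(t)\cup\dots\cup K_k(t)$, and we set
\begin{equation}\label{N}
N(t):=\#\{\text{matched zeros of }w(\cdot,t)\}-\#\{j:\ K_j(t)\ne\emptyset\}.
\end{equation}
By Lemma \ref{le:zero}(i), $N(t)$ is finite. Clearly, $N(t)\ge-(k+1)$.

\begin{lemma}\label{le:N}
The function $N$ is nonincreasing on $(t_1,\infty)$. If $w(\cdot,\bar t)$ has a matched multiple zero, then $N(t)>N(\bar t)$ for $t_1<t<\bar t$.
\end{lemma}

\begin{proof}
Fix $\bar t>t_1$. We show that, near $\bar t$, the function $N$ differs by a constant from a sum of ordinary zero numbers.

Let $x_1,\dots,x_m$ be the zeros of $w(\cdot,\bar t)$ in $[y_0,y_{k+1}]$. Choose short, mutually disjoint open intervals $B_i\ni x_i$, and then a neighborhood of $\bar t$, so that the following holds for all $t$ in that neighborhood:
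\begin{itemize}
\item $\overline B_i\subset(a(t),b(t))$, and $w(\cdot,t)\ne0$ on $\partial B_i$;
\item every zero of $w(\cdot,t)$ in $[y_0,y_{k+1}]$ lies in some $B_i$;
\item if $\psi(x_i)\ne0$, then neither $u(\cdot,t)$ nor $\psi$ vanishes in $\overline B_i$;
\item if $\psi(x_i)=0$, then neither $u_x(\cdot,t)$ nor $\psi'$ vanishes in $\overline B_i$, and $u(\cdot,t)$ has a zero in $B_i$.
\end{itemize}
Only such $t$ are considered below. We determine the matched zeros in each $B_i$.

\smallskip
\emph{Case 1: $\psi(x_i)\ne0$.} Then $B_i$ lies in the interior of one interval $I_j(t)$, with $j$ independent of $t$, and in the interior of one interval $J_l$. If $j=l$, all zeros of $w(\cdot,t)$ in $B_i$ are matched. If $j\ne l$, none of them is.

\smallskip
In the remaining cases, $x_i=\eta_j(\bar t)=y_l$ for some $1\le j\le k$ and $0\le l\le k+1$. The only zeros of $u(\cdot,t)$ and $\psi$ in $B_i$ are $\eta_j(t)$ and $y_l$, respectively. Hence $B_i$ can meet $K_r(t)$ only if
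\[
r\in\{j-1,j\}\cap\{l-1,l\}.
\]
The signs of $u_x(\cdot,t)$ and $\psi'$ in $B_i$ are $(-1)^j\sigma$ and $(-1)^l\sigma$.

\smallskip
\emph{Case 2: $|j-l|\ge2$.} No zero in $B_i$ is matched.

\smallskip
\emph{Case 3: $j=l$.} Let $x\in B_i$ and $u(x,t)=\psi(x)$. Since the two functions are strictly monotone in the same direction, the numbers $x-\eta_j(t)$ and $x-y_j$ have the same sign or both vanish. Thus $x\in K_{j-1}(t)\cup K_j(t)$. All zeros in $B_i$ are matched.

\smallskip
\emph{Case 4: $|j-l|=1$.} Now the two functions are strictly monotone in opposite directions. So $w(\cdot,t)$ has exactly one zero in $B_i$. It is simple, and it lies in the closed interval with endpoints $\eta_j(t)$ and $y_l$. Let $r:=\min\{j,l\}$. Then
\[
K_r(t)=\{x:\eta_j(t)\le x\le y_l\}\ \text{ if }l=j+1,\qquad
K_r(t)=\{x:y_l\le x\le\eta_j(t)\}\ \text{ if }l=j-1 .
\]
Therefore the zero is matched if and only if $K_r(t)\ne\emptyset$. The contribution of $B_i$ to the first term of \eqref{N} cancels the contribution of $r$ to the second.

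\smallskip
The set $K_r(\bar t)$ is a single point precisely when $\eta_r(\bar t)=y_{r+1}$ or $\eta_{r+1}(\bar t)=y_r$. This cannot involve $\eta_0$ or $\eta_{k+1}$, which lie outside $[y_0,y_{k+1}]$. Hence $i\mapsto r$ is a bijection from the indices in Case 4 onto the indices $r$ for which $K_r(\bar t)$ is a single point. For any other $r$, the set $K_r(\bar t)$ is empty or has nonempty interior, and the same is true of $K_r(t)$ for $t$ near $\bar t$.

Let $S$ be the set of indices $i$ which fall under Case 3, or under Case 1 with $j=l$. We have shown that
\[
N(t)=\mathrm{const}+\sum_{i\in S}z_{B_i}(w(\cdot,t))\qquad\text{for $t$ near $\bar t$,}
\]
and that every matched multiple zero of $w(\cdot,\bar t)$ is one of the points $x_i$, $i\in S$. As $\bar t$ was arbitrary, both assertions follow from Lemma \ref{le:zero}(ii),(iii).
\end{proof}

\subsection{Proofs of Proposition \ref{prop:key} and Theorem \ref{thm:general}}

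\begin{proof}[Proof of Proposition \ref{prop:key}]
For each block, $N$ is integer-valued, nonincreasing and bounded below, hence eventually constant. By Lemma \ref{le:N}, the block has no matched multiple zeros for large $t$.

Given $R>0$, only finitely many blocks satisfy $[y_0,y_{k+1}]\cap[-R,R]\ne\emptyset$. Let $t$ be so large that none of them has a matched multiple zero, and that $[-R,R]\subset(a(t),b(t))$. Suppose that $x\in[-R,R]$ is a multiple zero of $w(\cdot,t)$. Choose $j$ with $\eta_j(t)\le x<\eta_{j+1}(t)$, and consecutive zeros $y,y'$ of $\psi$ with $y\le x<y'$. Since
\[
(u(x,t),u_x(x,t))=(\psi(x),\psi'(x))\ne(0,0),
\]
the functions $u(\cdot,t)$ and $\psi$ have the same sign immediately to the right of $x$. So $\psi$ has the sign $(-1)^j\sigma$ in $(y,y')$, and there is a block with $J_j=[y,y']$. For this block, $x$ is matched. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
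Let $\psi$ be a nonconstant periodic steady state. By \eqref{per} and (Z), $u$ is nonoscillatory about some zero $\be\in(\min\psi,\max\psi)$ of $f$. Proposition \ref{prop:key} and Lemma \ref{le:reduction} now show that $u$ is quasiconvergent.

If $\psi$ belonged to $\om(u)$, then $u\not\equiv\be$, and the number of zeros of $u(\cdot,t)-\be$ in $(a(t),b(t))$ would be unbounded as $t\to\infty$. Lemma \ref{le:zero} excludes this.
\end{proof}

\section{Proofs of the quasiconvergence results for convergent data}\label{sec:conv}

\subsection{Barriers}

To deal with statement (iii) of Theorem \ref{thm:main}, we need to count zeros in an interval at whose endpoints the function may vanish. A similar count, between two critical points of a periodic steady state, appears in \cite[Section 3.2]{PP1}.

Let $w\not\equiv0$ be a bounded solution of \eqref{lin} with $T=\infty$. A continuous function $b$, defined for large $t$, is a \emph{barrier} for $w$ if there is $\sigma_b\in\{-1,1\}$ such that
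\[
\sigma_b\,w_x(b(t),t)>0\quad\text{whenever}\quad w(b(t),t)=0 .
\]

\begin{lemma}\label{le:barrier}
If $a<b$ are barriers for $w$, then $w(\cdot,t)$ has no multiple zeros in $(a(t),b(t))$ for large $t$.
\end{lemma}

\begin{proof}
Let $\chi_b(t)=1$ if $\sigma_bw(b(t),t)\le0$, and let $\chi_a(t)=1$ if $\sigma_aw(a(t),t)\ge0$; otherwise let these numbers be $0$. Put
\[
Z(t):=z_{(a(t),b(t))}(w(\cdot,t))+\chi_a(t)+\chi_b(t).
\]
Fix $\bar t$ and consider $t$ close to $\bar t$. If $w(b(\bar t),\bar t)\ne0$, set $b':=b(\bar t)$. Then $\chi_b$ is constant, and $w(\cdot,t)$ has no zeros between $b(t)$ and $b'$. If $w(b(\bar t),\bar t)=0$, take $b'$ slightly larger than $b(\bar t)$. Then $\sigma_bw_x(\cdot,t)>0$ on $[b(t),b']$ and $\sigma_bw(b',t)>0$. Hence $\chi_b(t)$ is the number of zeros of $w(\cdot,t)$ in $[b(t),b')$.

Choose $a'$ in the same way. For $t$ near $\bar t$, we obtain $Z(t)=\mathrm{const}+z_{(a',b')}(w(\cdot,t))$, with $w\ne0$ at $a'$ and $b'$. By Lemma \ref{le:zero}, $Z$ is nonincreasing and drops whenever there is a multiple zero in $(a(t),b(t))$. Being a nonnegative integer, $Z$ is eventually constant.
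\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

We show that $u$ is quasiconvergent if one of the statements (i)--(iii) fails.

\smallskip
\emph{Case 1: the limits of $u_0$ are distinct.} This is the theorem of \cite{PP1}. We include a short proof based on the reflection argument of that paper. By \eqref{limits}, $V_\la u(\cdot,t)$ has nonzero limits at $\pm\infty$, hence finitely many zeros. By Remark \ref{rm:simple}, $u_x(\la,t)\ne0$ for large $t$. Consequently, if $\psi$ is a nonconstant periodic steady state, each critical point $\la$ of $\psi$ is a constant barrier for $u-\psi$. Lemmas \ref{le:barrier} and \ref{le:reduction} apply.

\smallskip
From now on, $u_0(\pm\infty)=\theta$. By Lemma \ref{le:suff}(b), $u$ is nonoscillatory about every zero of $f$ other than $\theta$.

\smallskip
\emph{Case 2: $\theta$ is not a repelling zero.} Let $p<q$ and $f(p)<0<f(q)$. Then $f$ has a zero in $(p,q)$, and if it has only one, that zero is repelling. So $(p,q)$ contains a zero different from $\theta$. Thus (Z) holds, and Theorem \ref{thm:general} applies.

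\smallskip
\emph{Case 3: {\rm (i)} holds and {\rm (ii)} fails.} By Lemma \ref{le:suff}(a), $u$ is nonoscillatory about $\theta$ as well. Again (Z) holds.

\smallskip
\emph{Case 4: {\rm (i)} holds and {\rm (iii)} fails.} If the inequalities $\ga_-<u(\cdot,t)<\ga_+$ hold at one time, they hold at all later times. So they hold at no time. Since $u(\pm\infty,t)=\theta$, the set
\[
E(t):=\{x:\ u(x,t)\in\{\ga_-,\ga_+\}\}
\]
is nonempty and finite for every $t>0$. By Remark \ref{rm:simple}, for large $t$ it is given by finitely many continuous functions with disjoint graphs. One of them is $\zeta(t):=\max E(t)$. Assume that $u(\zeta(t),t)=\ga_+$; the other possibility is symmetric. Then $u(\cdot,t)<\ga_+$ on $(\zeta(t),\infty)$.

Let $\psi$ be a nonconstant periodic steady state. By Lemma \ref{le:reduction}, it suffices to show that $u$ is eventually transversal to $\psi$. If the range of $\psi$ contains a zero of $f$ other than $\theta$, this follows from Proposition \ref{prop:key}. Otherwise, by \eqref{per}, the range contains $\theta$ and lies in $(\ga_-,\ga_+)$.

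We claim that, for each critical point $\la$ of $\psi$, the function $b(t):=\max\{\zeta(t),\la\}$ is a barrier for $w:=u-\psi$. If $\zeta(t)\ge\la$, then $w(b(t),t)>0$. If $\zeta(t)<\la$, then $w_x(b(t),t)=u_x(\la,t)$ and
\begin{equation}\label{Vneg}
V_\la u(\zeta(t),t)=u(2\la-\zeta(t),t)-\ga_+<0 .
\end{equation}
We must show that $u_x(\la,t)$ has one strict sign at all large times with $\zeta(t)<\la$.

Suppose first that $\zeta(t)<\la$ for all large $t$. By \eqref{Vneg}, Remark \ref{rm:simple} applies to $V_\la u$ on $(\zeta(t),2\la-\zeta(t))$. Hence $u_x(\la,t)\ne0$ for all large $t$, as required.

Otherwise, we use a reflection argument from \cite{BPQ}; see also \cite[Section 2.4]{PP2}. Fix a large $t_0$ with $\zeta(t_0)\ge\la$. Given $t>t_0$ with $\zeta(t)<\la$, let $\bar t$ be the last time before $t$ at which $\zeta=\la$. By \eqref{Vneg} and the maximum principle, $V_\la u<0$ in
\[
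\{(x,s):\ \zeta(s)<x<\la,\ \bar t<s\le t\}.
\]
The Hopf lemma gives $u_x(\la,t)<0$. The claim is proved.

In the same way, $\min\{\min E(t),\la'\}$ is a barrier for each critical point $\la'$ of $\psi$. Taking $\la'<-R$ and $\la>R$ in Lemma \ref{le:barrier}, we obtain the eventual transversality. \qed

\subsection{Proof of Theorem \ref{thm:gauss}}

We may assume that $\theta=0$ and $u\not\equiv0$. In view of Lemma \ref{le:suff}(b) and Theorem \ref{thm:general}, it suffices to prove that $u$ is nonoscillatory about $0$. We find $y_-<0<y_+$ such that $u(y_\pm t,t)\ne0$ for all large $t$. Below, $C$ denotes various constants.

The function $u$ solves \eqref{lin} with $c=f(u)/u$, where we put $c=\nu$ at zeros of $u$. We have $|c|\le L$ for some $L$, and $|c-\nu|\le C|u|^\alpha$. Shift time so that the initial time is $t_0:=1/(4\kappa)$. By the comparison principle,
\begin{equation}\label{gaussbd}
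|u(x,t)|\le Ce^{Lt}\,t^{-1/2}e^{-x^2/(4t)}\qquad(t\ge t_0).
\end{equation}
Define $v$ by the Appell transformation
\[
u(x,t)=e^{\nu t}\,t^{-1/2}e^{-x^2/(4t)}\,v(y,s),\qquad y=\frac xt,\quad s=-\frac1t\in[s_0,0),
\]
where $s_0=-1/t_0$. A direct computation gives
\[
v_s-v_{yy}=Pv,\qquad P:=t^2(c-\nu).
\]
With $\Lambda:=L+|\nu|$, estimate \eqref{gaussbd} yields
\[
|v|\le Ce^{\Lambda t},\qquad |P|\le Ct^2\min\big\{1,e^{\alpha t(L-y^2/4)}\big\}.
\]
Choose $K>0$ with $\alpha(K^2/4-L)\ge\Lambda+1$. Then
\begin{equation}\label{Pbd}
|P|+|Pv|\le C\ \text{ for }|y|\ge K,\qquad |Pv|\le Ce^{(\Lambda+1)/|s|}\ \text{ for all }y .
\end{equation}

Let $G_t$ be the heat kernel. For $s_0<s<0$, we have
\[
v(\cdot,s)=G_{s-s_0}*v(\cdot,s_0)+\int_{s_0}^sG_{s-r}*(Pv)(\cdot,r)\,dr .
\]
Put $d:=2\sqrt{\Lambda+1}$. If $|y|\ge K+d$, then, since $s-r\le|r|$,
\[
\int_{-K}^KG_{s-r}(y-y')\,dy'\le e^{-d^2/(4(s-r))}\le e^{-(\Lambda+1)/|r|}.
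\]
Together with \eqref{Pbd}, this shows that $v$ is bounded on $\{|y|\ge K+d\}\times[s_0,0)$. So are $P$ and $Pv$.

Let $K':=K+d+1$. By interior parabolic estimates, $v$ is uniformly H\"older continuous on $\{|y|\ge K'\}\times[s_0/2,0)$, and $v_s,v_y,v_{yy}$ are square integrable on bounded subsets of this set. In particular, $v$ extends continuously to $s=0$ for $|y|\ge K'$.

If $v(\cdot,0)$ vanished on $(K',\infty)$, Theorem \ref{thm:ESS} would imply that $u(\cdot,t)$ vanishes on a half-line for large $t$. This contradicts Lemma \ref{le:zero}(i). Hence $v(y_+,0)\ne0$ for some $y_+>K'$, and so $u(y_+t,t)\ne0$ for large $t$. The number $y_-$ is found in the same way. \qed

\section{Non-quasiconvergent solutions}\label{sec:examples}

Here we prove Theorem \ref{thm:converse}. As in \cite{P1,P2}, the initial datum is built by successive modifications further and further from the origin, and threshold solutions are used. Since the zeros of $f$ may be degenerate, we cannot rely on the stability of fronts. Lemma \ref{le:delay} and the alternative (A)/(B) below take its place.

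We assume that $\theta=0$, so that $f<0$ on $(\ga_-,0)$ and $f>0$ on $(0,\ga_+)$. Let $L$ be a Lipschitz constant of $f$ on $[\ga_-,\ga_+]$. All initial data will lie in the invariant set
\[
X:=\{g\in\cV:\ \ga_-<\inf g\le\sup g<\ga_+\}.
\]
For $g,\hat g\in X$, the comparison principle gives
\begin{equation}\label{cont}
|u(\cdot,t,g)-u(\cdot,t,\hat g)|\le e^{Lt}\,G_t*|g-\hat g| .
\end{equation}
Let $\cA_+$ be the set of $g\in X$ such that $\inf u(\cdot,t,g)>0$ for some $t$. Define $\cA_-$ likewise by $\sup u(\cdot,t,g)<0$. These sets are open in the supremum norm, and $u(\cdot,t,g)\to\ga_\pm$ uniformly if $g\in\cA_\pm$. Piecewise linear functions are understood to be continuous and to have finitely many pieces.

\subsection{Two lemmas on data with a positive limit}

The first lemma says that a long interval of low values eventually pushes the whole solution below a given spatially constant one.

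\begin{lemma}\label{le:delay}
Given $0<\e<m<\ga_+$ and $R>0$, there are $D>R$ and $T>0$ with the following property. If $g\in X$ satisfies
\[
g\le m\ \text{ for }|x|\le R,\qquad g\le\e/2\ \text{ for }R\le|x|\le D,\qquad g\le\e\ \text{ for }|x|\ge D,
\]
then $u(\cdot,t,g)<\xi(t,\e)$ on $\R$ for all $t\ge T$.
\end{lemma}

\begin{proof}
By comparison, we may replace $g$ with $\max\{g,\e/2\}$. On bounded time intervals, $u=u(\cdot,\cdot,g)$ then stays in a compact subset of $(0,\ga_+)$. Define
\[
\Phi(s):=\exp\Big(L\int_\e^s\frac{dr}{f(r)}\Big)\qquad(0<s<\ga_+).
\]
This function is increasing, and it satisfies $\Phi'f=L\Phi$ and $\Phi(\xi(t,\e))=e^{Lt}$. It is also convex, because $\Phi'$ is locally Lipschitz and $\Phi''=L(L-f')\Phi/f^2\ge0$ almost everywhere. Consequently, $e^{-Lt}\Phi(u)$ is a weak subsolution of the heat equation, and
\[
e^{-Lt}\Phi(u(\cdot,t))\le G_t*\Phi(g)\le1+G_t*h .
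\]
Here $h=\Phi(m)$ for $|x|\le R$, $h=\Phi(\e/2)-1<0$ for $R<|x|<D$, and $h=0$ elsewhere.

Choose $D$ so that $\int h<0$. Then choose $T$ so that $\int e^{-y^2/(4t)}h(y)\,dy<0$ for $t\ge T$. As $h$ is even, positive for $|y|\le R$, and nonpositive for $|y|>R$, we have for such $t$
\begin{align*}
\frac{(G_t*h)(x)}{G_t(x)}&=\int\cosh\Big(\frac{xy}{2t}\Big)e^{-y^2/(4t)}h(y)\,dy\\
&\le\cosh\Big(\frac{xR}{2t}\Big)\int e^{-y^2/(4t)}h(y)\,dy<0 .
\end{align*}
Thus $\Phi(u(\cdot,t))<e^{Lt}=\Phi(\xi(t,\e))$.
\end{proof}

\begin{lemma}\label{le:center}
Let $g\in X\setminus\cA_+$ be even and piecewise linear, with $g(\pm\infty)=\e>0$. If $u(\cdot,T,g)<\xi(T,\e)$ on $\R$ for some $T>0$, then $\limsup_{t\to\infty}u(0,t,g)\le0$.
\end{lemma}

\begin{proof}
Write $u=u(\cdot,\cdot,g)$. The number of sign changes of $g(\cdot+h)-g$ is bounded independently of $h>0$. By Lemma \ref{le:zero}(iv), the same bound holds for $u(\cdot+h,T)-u(\cdot,T)$, and hence for $u_x(\cdot,T)$. So $u(\cdot,T)$ is monotone on $[\rho,\infty)$ for some $\rho>0$. It is nondecreasing there, since it lies below its limit $\xi(T,\e)$. For the same reason, there is $\la_0>\rho$ with $u(\la_0,T)\ge\max_{|x|\le\rho}u(x,T)$.

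If $x\ge\la\ge\la_0$, then $|2\la-x|\le x$. As $u$ is even, it follows that $V_\la u(x,T)\le0$. By the maximum principle, this inequality persists for $t\ge T$. Therefore
\[
u_x(\la,t)\ge0\qquad(\la\ge\la_0,\ t\ge T).
\]
So the infimum of $u(\cdot,t)$ is attained in $[-\la_0,\la_0]$, and it is nonpositive because $g\notin\cA_+$.

Any $\vp\in\om(u)$ is thus even and nondecreasing on $[\la_0,\infty)$, with $\min\vp\le0$. Since $f(\e)\ne0$, Theorem \ref{thm:main} shows that $\vp$ is a steady state. If $\vp$ is nonconstant, it is not periodic, so its only critical point is $0$. In all cases, $\vp(0)=\min\vp\le0$.
\end{proof}

\subsection{The inductive step}

Consider the following statements:
\begin{description}
\item[(A)] some $g^*\in X$ with $g^*(\pm\infty)>0$ does not belong to $\cA_+$;
\item[(B)] every $g\in X$ with $g(\pm\infty)<0$ belongs to $\cA_-$.
\end{description}
If (B) fails, then (A) holds for the nonlinearity $-f(-s)$. Replacing $u$ with $-u$ if necessary, we may therefore assume that (A) or (B) holds.

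Fix $c_0\in(0,\ga_+)$ with $F(c_0)<F(\ga_-)$. The steady state $\psi_0$ with $\psi_0(0)=c_0$ and $\psi_0'(0)=0$ is periodic and changes sign. Let $\cG$ be the set of even, piecewise linear functions in $\cA_+$. Each of them equals a positive constant for large $|x|$.

\begin{lemma}\label{le:step}
Let $g\in\cG$, with $g=\e_0$ for $|x|\ge R_0>0$, and let $T_0>0$. Then there are $\tilde g\in\cG$ and $\tilde t>T_0$ such that
\begin{itemize}
\item[(i)] $\tilde g=g$ on $[-R_0,R_0]$, $|\tilde g|\le\e_0$ elsewhere, and $\tilde g(\infty)\le\e_0/2$;
\item[(ii)] $u(0,\tilde t,\tilde g)=c_0$, and $u(\cdot,\tilde t,\tilde g)$ has at most four sign changes.
\end{itemize}
\end{lemma}

\begin{proof}
\emph{Step 1: choice of constants.} Take $T_1>T_0$ with $\inf u(\cdot,T_1,g)>0$. Using \eqref{cont} with $\hat g\equiv\e_0$, we find $K>R_0$ such that $u(\pm K,t,g)>0$ for $0\le t\le T_1$. By \eqref{cont} again, there is $R>K$ such that every $\hat g\in X$ which equals $g$ on $[-R,R]$ satisfies
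\begin{equation}\label{shield}
u(\pm K,t,\hat g)>0\quad(0\le t\le T_1),\qquad u(x,T_1,\hat g)>0\quad(|x|\le K).
\end{equation}

Put $\delta:=\frac12\min\{\e_0,|\ga_-|\}$. If (A) does not hold, let $\e:=\delta$ and $T^*:=0$. If (A) holds, choose first $T^*>0$ and then $\e\in(0,\delta]$ so that
\begin{equation}\label{choice}
\xi(T^*,-\delta)<\inf g^*,\qquad \xi(T^*,\e)<\min\{g^*(-\infty),g^*(\infty)\}.
\end{equation}
Let $D$ and $T$ be given by Lemma \ref{le:delay} for this $\e$, with $m=\sup g$ and with $R+1$ in place of $R$. We may assume that $T\ge T^*$.

\smallskip
\emph{Step 2: an ordered family of data.} For $\mu\in[0,\infty]$, let $g_\mu$ be the even continuous function which equals $g$ on $[0,R]$, equals $\e/2$ on $[R+1,D]$, is linear on $[R,R+1]$ and on $[D,D+1]$, and satisfies
\[
g_\mu(D+1+y)=\max\big\{-\delta,\ \e-\min\{y,(\mu-y)^+\}\big\}\qquad(y\ge0).
\]
These functions are piecewise linear, belong to $X$, and are nonincreasing in $\mu$. They depend continuously on $\mu\in[0,\infty)$ in the supremum norm, and $g_\mu\to g_\infty$ locally uniformly as $\mu\to\infty$. For $\mu<\infty$, we have $g_\mu(\infty)=\e$ and $g_\mu$ satisfies (i), whereas $g_\infty(\infty)=-\delta$. By Lemma \ref{le:delay},
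\begin{equation}\label{below}
u(\cdot,T,g_\mu)<\xi(T,\e)\qquad(\mu\in[0,\infty]).
\end{equation}

Each $g_\mu$ has at most two sign changes in $(K,\infty)$. By \eqref{shield} and Lemma \ref{le:zero}(iv),
\begin{equation}\label{four}
u(\cdot,t,g_\mu)\text{ has at most four sign changes for }t\ge T_1 .
\end{equation}
Since $g_0>0$ for $|x|\ge K$, \eqref{shield} and the maximum principle give $u(\cdot,T_1,g_0)>0$. The limits of this function are positive, so $g_0\in\cA_+$. Hence there is $\mu^*\in(0,\infty]$ such that, for finite $\mu$, one has $g_\mu\in\cA_+$ if and only if $\mu<\mu^*$.

\smallskip
\emph{Step 3: if {\rm (A)} holds, then $\mu^*<\infty$.} Let $v:=u(\cdot,T-T^*,g^*)$. No translate of $v$ belongs to $\cA_+$. By \eqref{choice}, we have $\inf v>\xi(T,-\delta)$, and $v>\xi(T,\e)$ outside an interval of some finite length $\ell$.

For large $\mu$, the function $g_\mu$ equals $-\delta$ on an interval as long as we wish. By \eqref{cont}, we then have $u(\cdot,T,g_\mu)<\inf v$ on an interval of length $\ell$. Together with \eqref{below}, this places $u(\cdot,T,g_\mu)$ below a translate of $v$. Thus $g_\mu\notin\cA_+$.

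\smallskip
\emph{Step 4: conclusion.} There is $t'>T_1$ such that $u(0,t',g_{\mu^*})<c_0$. If $\mu^*<\infty$, this follows from \eqref{below} and Lemma \ref{le:center}. If $\mu^*=\infty$, then (B) holds by Step 3, and so $g_\infty\in\cA_-$.

By \eqref{cont}, we have $u(0,t',g_\mu)<c_0$ also for some $\mu<\mu^*$. Set $\tilde g:=g_\mu\in\cG$. Since $u(0,t,\tilde g)\to\ga_+$, there is $\tilde t>t'$ with $u(0,\tilde t,\tilde g)=c_0$. Now (ii) follows from \eqref{four}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:converse}}

Start with $R_0=1$ and a constant function $g^{(0)}\equiv\e_0$, where $0<\e_0<\min\{\ga_+,|\ga_-|\}$. Suppose that $g^{(n-1)}\in\cG$ is constant for $|x|\ge R_{n-1}$. Apply Lemma \ref{le:step} with the radius $R_{n-1}$ and with $T_0=n$, and call the resulting function and time $g^{(n)}$ and $t_n$.

Using \eqref{cont}, choose $R_n>R_{n-1}+1$ so large that $g^{(n)}$ is constant for $|x|\ge R_n$, and that
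\begin{equation}\label{close}
|u(x,t_n,g)-u(x,t_n,g^{(n)})|<1/n\qquad(|x|\le n)
\end{equation}
for every $g\in X$ which equals $g^{(n)}$ on $[-R_n,R_n]$.

Let $u_0$ be the function equal to $g^{(n)}$ on $[-R_n,R_n]$ for every $n$. It is even and continuous, with $|u_0|\le\e_0$ on $\R$ and $|u_0|\le2^{-n}\e_0$ for $|x|\ge R_n$. So $u_0\in X$ and $u_0(\pm\infty)=0$.

A subsequence of $u(\cdot,t_n,u_0)$ converges locally uniformly to a limit profile $\vp$. By \eqref{close} and Lemma \ref{le:step}(ii), $\vp$ is even, $\vp(0)=c_0$, and $\vp$ has at most four sign changes. The only even steady state with the value $c_0$ at the origin is $\psi_0$, which has infinitely many sign changes. Hence $\vp$ is not a steady state. \qed

\end{document}
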